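\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\BL}{\mathrm{BL}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Ad}{Ad}

\title[The optimal error rate in pointwise equidistribution]{The optimal error rate in pointwise equidistribution and in the weighted L\'evy--Khintchin theorem}
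\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a_t$ be a weighted diagonal flow on the space of unimodular lattices. We show that the integral of an almost smooth function along the trajectory of $u(A)\Lambda$, with $\Lambda$ fixed and $A$ random, is a Brownian motion with drift up to an error $O(\log^2T)$. This gives the error rate $T^{-1/2}(\log\log T)^{1/2}$, with its exact constant, in the pointwise equidistribution theorems of Kleinbock--Shi--Weiss and Yang--Zhang. The rate is optimal for every almost smooth function of nonzero mean. We obtain the same conclusions for weighted best approximations of matrices.
\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $m,n$, and put $N=m+n$ and $G=SL_N(\R)$. Let $\X=G/SL_N(\Z)$ be the space of unimodular lattices in $\R^N$, with its invariant probability measure $\mu$. Fix weight vectors $\bw\in\R^m_{>0}$ and $\bw'\in\R_{>0}^n$, each with coordinate sum $1$. For $t\in\R$ and a real matrix $A\in M_{m,n}$, let
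\[
a_t=\diag(e^{w_1t},\dots,e^{w_mt},e^{-w_1't},\dots,e^{-w_n't}),\qquad
u(A)=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix}.
\]
By Dani's correspondence, the trajectory $a_tu(A)\Z^N$ governs the weighted Diophantine approximation of $A$.

Shi \cite{Shi} proved that for every $\Lambda\in\X$ and almost every $A$, the trajectory $a_tu(A)\Lambda$ equidistributes. We are concerned with the size of the error
\begin{equation}\label{eq:error}
\frac1T\int_0^Tf(a_tu(A)\Lambda)\,dt-\mu(f).
\end{equation}
Kleinbock, Shi and Weiss \cite{KSW} showed that it is $o(T^{-1/2}\log^{3/2+\epsilon}T)$ for $f\in C_c^\infty(\X)$. Yang and Zhang \cite[Theorem 1.1]{YZ} obtained $o(T^{-1/2}\log^{2+\epsilon}T)$ for almost smooth functions, which may be discontinuous. For equal weights, Aggarwal and Ghosh \cite{AG} extended the method of \cite{KSW} to a class of discontinuous functions. Kim and Mor \cite{KiM} recently reduced the logarithmic factor of \cite{KSW} to $(\log T)^{1/2}$ for orbits of the full expanding horospherical subgroup.

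The group $U=\{u(A)\}$ is that subgroup only for equal weights. In this case martingale methods apply. Le Borgne \cite{LB} used them to prove the invariance principles of Donsker and Strassen for a $\mu$-random starting point, and Dolgopyat, Fayad and Vinogradov \cite{DFV} applied them to $U$-orbits. For general weights, Bj\"orklund and Gorodnik \cite{BG} proved a central limit theorem by the method of cumulants.

We determine the size of \eqref{eq:error} for all weights. Let $\osc_rf(x)$ be the oscillation of $f$ on the open ball of radius $r$ about $x$. We call a bounded Borel function $f:\X\to\R$ \emph{admissible} if, for some $0<\alpha\le1$,
\[
\mu(\osc_rf)\ll r^\alpha\qquad(r>0).
\]
Almost smooth functions are admissible (Lemma \ref{lem:adm}). So are bounded H\"older functions, and indicator functions of sets whose boundaries have $r$-neighborhoods of measure $O(r^\alpha)$. For admissible $f$, define $\sigma(f)\ge0$ by
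\[
\sigma(f)^2=\int_\R\big(\mu(f\cdot f\circ a_t)-\mu(f)^2\big)\,dt .
\]

\begin{theorem}\label{thm:main}
Let $\Lambda\in\X$, let $f$ be admissible, and let $A\in M_{m,n}$ be a random matrix with absolutely continuous law. On an extension of the probability space there is a standard Brownian motion $W$ such that almost surely, as $T\to\infty$,
\[
\int_0^Tf(a_tu(A)\Lambda)\,dt=T\mu(f)+\sigma(f)W(T)+O(\log^2T).
\]
\end{theorem}

The law of the iterated logarithm for $W$ gives the following.

\begin{corollary}\label{cor:lil}
Let $\Lambda\in\X$ and let $f$ be admissible. For Lebesgue almost every $A$, and for either sign,
\[
\limsup_{T\to\infty}\ \pm\sqrt{\frac{T}{2\log\log T}}\left(\frac1T\int_0^Tf(a_tu(A)\Lambda)\,dt-\mu(f)\right)=\sigma(f).
\]
\end{corollary}

Thus \eqref{eq:error} is $O(T^{-1/2}(\log\log T)^{1/2})$, and this is optimal whenever $\sigma(f)>0$. If $\sigma(f)=0$, then \eqref{eq:error} is $O(T^{-1}\log^2T)$. The next theorem rules out the second case for a large class of functions.

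\begin{theorem}\label{thm:var}
If $f$ is admissible, has compact support and satisfies $\mu(f)\ne0$, then $\sigma(f)>0$. In particular, this holds for every almost smooth function of nonzero mean.
\end{theorem}

\begin{remark}
The rate in Corollary \ref{cor:lil} is exact, but we do not determine the best remainder in Theorem \ref{thm:main}. If $\sigma(f)>0$, it cannot be $o(\log T)$. Indeed, the largest increment of $W$ over subintervals of $[0,T]$ of length $c\log T$ is asymptotic to $\sqrt{2c}\log T$ \cite[Theorem 1.2.1]{CR}, while the increments of the centered integral are at most $2c\|f\|_\infty\log T$, and $c$ may be small. Our remainder is the one obtained by Cuny, Dedecker, Korepanov and Merlev\`ede \cite{CDKM} for H\"older functions under expanding maps, for which they conjecture $O(\log T)$.
\end{remark}

Our second subject is the L\'evy--Khintchin theorem. A \emph{$\bw$-quasi-norm} is an even, locally Lipschitz function $\|\cdot\|_{\bw}:\R^m\to[0,\infty)$ which vanishes only at $0$, has a convex unit ball, and satisfies $\|(e^{w_it}y_i)_i\|_{\bw}=e^t\|y\|_{\bw}$. Examples are $\max_i|y_i|^{1/w_i}$ and, for equal weights, the $m$-th power of any norm. Fix quasi-norms $\|\cdot\|_{\bw}$ and $\|\cdot\|_{\bw'}$. A pair $(p,q)\in\Z^m\times(\Z^n\setminus\{0\})$ is a \emph{best approximation} of $A$ if no such pair $(p',q')\ne\pm(p,q)$ satisfies both
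\[
\|q'\|_{\bw'}\le\|q\|_{\bw'}\quad\text{and}\quad\|Aq'-p'\|_{\bw}\le\|Aq-p\|_{\bw}.
\]
We list the best approximations, up to sign, as $(p_k,q_k)$ with $\|q_k\|_{\bw'}$ increasing.

For $m=n=1$ these are the convergents of a continued fraction. Khintchin and L\'evy showed that $k^{-1}\log q_k$ has an almost sure limit, and Philipp and Stackelberg \cite{PS} proved a law of the iterated logarithm. In higher dimensions the existence of the limit is due to Cheung and Chevallier \cite{CC}; see also Shapira and Weiss \cite{SW}. Yang and Zhang \cite{YZ} extended it to weighted approximation of vectors, without a rate. For equal weights, Aggarwal and Ghosh \cite[Theorems 1.1 and 1.2]{AG} obtained the error $O(k^{1/2}\log^{3/2+\epsilon}k)$ and a central limit theorem. We extend the theorem of Philipp and Stackelberg to all dimensions and weights.

\begin{theorem}\label{thm:LK}
There are constants $L>0$ and $\varsigma>0$, depending only on the weights and the quasi-norms, with the following property. If $A$ has an absolutely continuous law, then on an extension of the probability space there is a standard Brownian motion $W$ such that almost surely
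\begin{enumerate}
\item $\log\|q_k\|_{\bw'}=Lk+\varsigma W(k)+O(\log^2k)$;
\item $\log\|Aq_k-p_k\|_{\bw}=-Lk-\varsigma W(k)+O(\log^2k)$.
\end{enumerate}
In particular, for Lebesgue almost every $A$ and either sign,
\[
\limsup_{k\to\infty}\ \pm\frac{\log\|q_k\|_{\bw'}-Lk}{\sqrt{2k\log\log k}}=\varsigma .
\]
\end{theorem}

To prove Theorem \ref{thm:main}, we cut the trajectory into blocks of length $C\log T$. For each block we record only the integral of $f$ and the initial point, both to precision $T^{-O(1)}$. The main difficulty is that for unequal weights $U$ misses some of the expanding directions. We show that a record with so few possible values is nevertheless almost invariant, in law, under all the expanding directions (Lemma \ref{lem:inv}). The block integrals can then be replaced by variables $H(\zeta_k,\zeta_{k+1})$ with independent $\zeta_k$, to which the method of Berkes, Liu and Wu \cite{BLW} applies.

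\subsection{Notations and conventions}
\begin{itemize}
\item All functions are Borel. We write $S_T(x)=\int_0^T(f(a_tx)-\mu(f))\,dt$ and $\Lambda_A=u(A)\Lambda$.
\item Until the last step in the proof of Theorem \ref{thm:main}, $A$ has a smooth compactly supported density. Implied constants may depend on this density, on $\Lambda$, on the weights and quasi-norms, and on a fixed admissible function. In almost sure statements they may be random.
\item We write $\|\cdot\|_1$ for the $\ell^1$ norm of a vector. Distances between laws are in total variation. We enlarge the probability space whenever independent randomness is needed.
\end{itemize}

\subsection{Overview of the paper}
Section \ref{sec:prelim} contains the dynamical and probabilistic tools. Section \ref{sec:block} reduces the block integrals to functions of independent variables. Theorems \ref{thm:main} and \ref{thm:var} are proved in Section \ref{sec:main}, and Theorem \ref{thm:LK} in Section \ref{sec:LK}.

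\section{Preliminaries}\label{sec:prelim}

\subsection{Subgroups and random elements}
Give $\mathfrak g=\mathfrak{sl}_N(\R)$ the Hilbert--Schmidt norm, $G$ the associated right invariant Riemannian metric, and $\X$ the induced metric. Put $|g|=\dist(g,I_N)$. Then $\dist(gx,x)\le|g|$, and $g$ acts on $\X$ with Lipschitz constant at most $\|\Ad g\|$. Note that $\|\Ad a_t\|\le e^{2|t|}$.

Let $\Omega_\eta$ be the compact set of lattices with no nonzero vector shorter than $\eta$. Siegel's formula gives $\mu(\X\setminus\Omega_\eta)\ll\eta^N$, and the injectivity radius on $\Omega_\eta$ is $\gg\eta^N$ \cite[Proposition 3.5]{KM12}.

Write $\mathfrak g=\mathfrak g^-\oplus\mathfrak g^0\oplus\mathfrak g^+$ for the subspaces contracted, fixed and expanded by $\Ad a_1$. Let $G^-,G^0,G^+$ be the corresponding connected subgroups, and put $G^*_r=\{\exp Z:Z\in\mathfrak g^*,\ \|Z\|\le r\}$. There is $\lambda>0$ such that for $t\ge0$,
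\[
a_{-t}G_r^+a_t\subset G^+_{e^{-\lambda t}r},\qquad a_tG_r^-a_{-t}\subset G^-_{e^{-\lambda t}r}.
\]
The group $G^0$ commutes with $a_t$ and normalizes $G^+$. We have $U\subset G^+$ and $U^-:={}^tU\subset G^-$. Since $G^+$ consists of block upper triangular matrices, it normalizes $U$.

On the Lie algebra of each of these subgroups fix an even smooth probability density supported in the unit ball. A \emph{random element at scale $r$} of the subgroup is $\exp(rZ)$, where $Z$ has this density. For small $r$ we have the following facts.
\begin{itemize}
\item[(R1)] If $c$ is random in $G^0$ at scale $r$ and $c'\in G^0_s$, then the laws of $c$ and $cc'$ differ by $O(s/r)$.
\item[(R2)] If $g$ is the product of independent random elements of $G^0,G^-,G^+$ at scale $r$ and $g'\in G$, then the laws of $g$ and $gg'$ differ by $O(|g'|/r)$.
\end{itemize}
Indeed, in each case the density is supported in a ball of radius $O(r)$ and has gradient $O(r^{-d-1})$, where $d$ is the dimension of the group.

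\subsection{Effective equidistribution and mixing}
Put $\|\phi\|_{\BL}=\|\phi\|_\infty+\Lip(\phi)$.

\begin{theorem}\label{thm:equi}
There is $\delta>0$ such that for all bounded Lipschitz functions $\phi,\phi'$ and all $t\ge0$,
\begin{align}
|\E\,\phi(a_t\Lambda_A)-\mu(\phi)|&\ll e^{-\delta t}\|\phi\|_{\BL},\label{eq:equi}\\
|\mu(\phi\cdot\phi'\circ a_t)-\mu(\phi)\mu(\phi')|&\ll e^{-\delta t}\|\phi\|_{\BL}\|\phi'\|_{\BL}.\label{eq:mix}
\end{align}
\end{theorem}

\begin{proof}
For functions in $C_c^\infty(\X)$, with a $C^l$ norm on the right, these estimates are in Kleinbock--Margulis \cite{KM96,KM12}; see \cite[Theorems 2.1 and 2.2]{BG}. Cutoffs with uniformly bounded derivatives extend them to smooth functions of finite $C^l$ norm. Mollifying $\phi$ at scale $r$ changes it by $O(r\Lip(\phi))$ and gives a function of $C^l$ norm $O(r^{-l}\|\phi\|_\infty)$. Take $r$ to be a small power of $e^{-t}$.
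\end{proof}

\subsection{Admissible functions}
In \cite{YZ}, $f$ is called almost smooth if there are uniformly bounded $g_t^\pm\in C_c^\infty(\X)$ with $g_t^-\le f\le g_t^+$ such that, for large $t$, we have $\mu(g_t^+-g_t^-)\ll t^{-1}$ and the Lipschitz and Sobolev norms of $g_t^\pm$ are $O(t^M)$ for some $M$.

\begin{lemma}\label{lem:adm}
Almost smooth functions are admissible and have compact support. If $f$ is admissible and $|f|\le1$, then for each $r>0$ there are functions $f_r^\pm$ with
\begin{equation}\label{eq:sandwich}
-1\le f_r^-\le f\le f_r^+\le1,\qquad\Lip(f_r^\pm)\le2/r,\qquad\mu(f_r^+-f_r^-)\ll r^\alpha .
\end{equation}
Moreover, for some $\delta'>0$,
\begin{equation}\label{eq:cov}
|\Cov_\mu(f,f\circ a_t)|\ll e^{-\delta'|t|},\qquad\|S_T\|_{L^2(\mu)}^2=\sigma(f)^2T+O(1).
\end{equation}
\end{lemma}

\begin{proof}
An almost smooth $f$ vanishes wherever $g_1^\pm$ both do, and $\osc_rf\le g_t^+-g_t^-+O(rt^M)$. Take $t=r^{-1/(M+1)}$. For \eqref{eq:sandwich}, put
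\[
f_r^+(x)=\sup_y\big(f(y)-2\dist(x,y)/r\big),\qquad f_r^-(x)=\inf_y\big(f(y)+2\dist(x,y)/r\big),
\]
and note that $f_r^+-f_r^-\le\osc_rf$. By \eqref{eq:mix} and \eqref{eq:sandwich}, the covariance is $O(r^\alpha+r^{-2}e^{-\delta|t|})$ for all $r\le1$. This gives the first estimate in \eqref{eq:cov}, and the second follows by integration.
\end{proof}

\subsection{Gaussian approximation of sums}
We use Sakhanenko's extension of the Koml\'os--Major--Tusn\'ady theorem.

\begin{theorem}[{\cite[Theorem 1]{Sa}}]\label{thm:sak}
Let $\theta>0$, and let $Z_1,\dots,Z_K$ be independent centered variables with $\theta\,\E(|Z_j|^3e^{\theta|Z_j|})\le\E Z_j^2<\infty$. Put $V_k=\sum_{j\le k}\E Z_j^2$. Then there is a standard Brownian motion $B$ such that $\Delta=\max_{k\le K}|\sum_{j\le k}Z_j-B(V_k)|$ satisfies $\E e^{c\theta\Delta}\le1+\theta V_K^{1/2}$, where $c>0$ is absolute.
\end{theorem}

The hypothesis implies $\theta^2\E Z_j^2\le1$. So for $K\ge2$ we have $\Delta\ll\theta^{-1}\log K$ with probability at least $1-1/K$.

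The proof of the next lemma is the conditioning argument of \cite{BLW}, which is also used in \cite{CDKM}.

\begin{lemma}\label{lem:blw}
Let $\zeta_0,\zeta_1,\dots$ be i.i.d.\ with finitely many values, and let $X_k=H(\zeta_k,\zeta_{k+1})$ with $|H|\le M$. Put $s^2=\Var X_0+2\Cov(X_0,X_1)$, with $s\ge0$. For each $K\ge2$ there is a standard Brownian motion $B$ such that, with probability $1-O(1/K)$,
\[
\max_{k\le K}\Big|\sum_{j<k}(X_j-\E X_0)-sB(k)\Big|\ll M\log K .
\]
The implied constants are absolute.
\end{lemma}

\begin{proof}
We may assume $\E X_0=0$ and $M=1$. Let $\mathcal G$ be the $\sigma$-algebra generated by the $\zeta_{3j}$. Given $\mathcal G$, the variables $Z_j=X_{3j}+X_{3j+1}+X_{3j+2}$ are independent, and $X_{3j}$ is independent of $X_{3j+2}$. Hence, for uniformly bounded functions $e_i,v_i$,
\[
\E(Z_j\mid\mathcal G)=e_1(\zeta_{3j})+e_2(\zeta_{3j+3}),\qquad
\Var(Z_j\mid\mathcal G)=v_1(\zeta_{3j})+v_2(\zeta_{3j+3}).
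\]
Put $\bar e=e_1+e_2$ and $\bar v=v_1+v_2$. Taking $\zeta_{3j}=\zeta_{3j+3}$ shows that $\bar v\ge0$. The sum of the first $k$ conditional variances is $V_k+O(1)$, where $V_k=\sum_{j<k}\bar v(\zeta_{3j})$.

Apply Theorem \ref{thm:sak} conditionally on $\mathcal G$, and use a Gaussian tail bound for the time shifts of size $O(1)$. We obtain a Brownian motion $B'$ independent of $\mathcal G$ such that, with probability $1-O(1/K)$,
\[
\max_{k\le K}\Big|\sum_{j<k}(Z_j-Z_j')\Big|\ll\log K,\qquad Z_j':=\bar e(\zeta_{3j})+B'(V_{j+1})-B'(V_j).
\]
The $Z_j'$ are i.i.d.\ and centered. By the law of total variance,
\[
\Var Z_0'=\lim_{k\to\infty}k^{-1}\Var(Z_0+\dots+Z_{k-1})=3s^2 .
\]
Given $\mathcal G$, each $Z'_j$ is Gaussian with bounded mean and variance, so $\E(|Z_j'|^3e^{|Z_j'|}\mid\mathcal G)\ll\E(Z_j'^2\mid\mathcal G)$. Thus Theorem \ref{thm:sak} applies to the $Z_j'$ with an absolute $\theta$. This proves the estimate when $3$ divides $k$. Another Gaussian tail bound covers the other $k$.
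\end{proof}

\section{Block integrals as functions of independent variables}\label{sec:block}

In this section $\ell$ is large and $\tau\ge0$ is arbitrary. All estimates are uniform in both. Put
\[
a=a_\ell,\qquad x_k=a_{\tau+k\ell}\Lambda_A .
\]
Partition $M_{m,n}$ into dyadic boxes whose side in the $(i,j)$ direction is $2^{-\lfloor(w_i+w_j')\tau/\log2\rfloor}$, and let $\omega_\tau$ be the box containing $A$. These partitions are nested as $\tau$ increases. Our goal is the following.

\begin{proposition}\label{prop:block}
There are $\kappa>0$ and $k_0\in\mathbb N$ such that the following holds for all large $\ell$, with $\epsilon=e^{-\kappa\ell}$. Let $|f|\le1$ and $\Lip(f)\le\epsilon^{-1/4}$, and put $F(x)=\int_0^\ell f(a_tx)\,dt$. Then there are an i.i.d.\ sequence $(\zeta_k)$ with finitely many values, independent of $\omega_\tau$, and a function $H$ with $|H|\le2\ell$, such that with probability $1-O(\epsilon^{1/2})$,
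\[
|F(x_k)-H(\zeta_k,\zeta_{k+1})|\le\epsilon^{1/4}\qquad\text{for all }k_0<k\le\epsilon^{-1/4}.
\]
The constants do not depend on $f$.
\end{proposition}

\subsection{A smoothing estimate}
Averaging over $U^-$ and $U$ gains some regularity in every direction of $G$. The mechanism is familiar from the theory of singular Radon transforms; compare Ricci and Stein \cite{RS}.

\begin{lemma}\label{lem:smooth}
There are $\beta,b>0$ with the following property. Let $u,u^-$ be independent random elements of $U,U^-$ at scale $r\le1$. For $\phi\in L^2(\mu)$ put $R\phi(x)=\E\,\phi(u^-ux)$. Then for $Z\in\mathfrak g$ with $\|Z\|\le1$,
\[
\|(R\phi)(e^Z\,\cdot)-R\phi\|_{L^2}\ll r^{-b}\|Z\|^\beta\|\phi\|_{L^2}.
\]
\end{lemma}

\begin{proof}
The operator $R$ is a product of two self-adjoint averaging operators. So for $q\in\mathbb N$,
\[
(RR^*)^q\phi(x)=\int_{\R^d}\phi(\Xi(y)x)\rho(y)\,dy,\qquad d=4qmn .
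\]
Here $\Xi:\R^d\to G$ is the polynomial product map onto $(UU^-U^-U)^q$, and $\rho$ is a probability density supported in a fixed ball, with $\|\rho\|_{C^1}\ll r^{-d-1}$. Since $U$ and $U^-$ generate $G$, we can fix $q$ for which the image of $\Xi$ has positive measure. By Sard's theorem, $\Xi$ is a submersion at some point. The linear map $\mathcal J=\Xi^{-1}d\Xi:\R^d\to\mathfrak g$ depends polynomially on $y$, so $\Delta=\det(\mathcal J\mathcal J^*)$ is a nonzero polynomial. Hence, for some $0<\beta_0\le1$, the part of the fixed ball where $\Delta\le\eta$ has measure $O(\eta^{\beta_0})$.

Let $0<\eta\le1$ and $\rho_\eta=\rho\cdot\vartheta(\Delta/\eta)$, where $\vartheta$ is a smooth cutoff equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Consider the vector field $V=\mathcal J^*(\mathcal J\mathcal J^*)^{-1}Z$. The field $\Delta V$ is polynomial with coefficients $O(\|Z\|)$, so
\[
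|\operatorname{div}(\rho_\eta V)|\ll r^{-d-1}\eta^{-2}\|Z\|.
\]
Since $d\Xi(V)=\Xi Z$, every smooth $\varphi:G\to[-1,1]$ satisfies
\[
\frac d{dt}\varphi(\Xi(y)e^{tZ})=V\cdot\nabla_y\big[\varphi(\Xi(y)e^{tZ})\big].
\]
Integrating by parts against $\rho_\eta$, and then over $0\le t\le1$, gives
\[
\Big|\int\big(\varphi(\Xi e^Z)-\varphi(\Xi)\big)\rho\,dy\Big|\ll r^{-d-1}\big(\eta^{\beta_0}+\eta^{-2}\|Z\|\big).
\]
Take $\eta=\|Z\|^{1/3}$. Then the laws of $\Xi e^Z$ and $\Xi$ differ by $O(r^{-d-1}\|Z\|^{\beta_0/3})$. The same bound therefore holds for $\|\mathcal D(RR^*)^q\|$, where $\mathcal D\phi=\phi(e^Z\,\cdot)-\phi$.

Finally, let $\|\phi\|_{L^2}=1$ and $\phi'=\mathcal D^*\phi$, so that $\|\phi'\|_{L^2}\le2$. H\"older's inequality for the spectral measure of $RR^*$ gives
\[
\|R^*\phi'\|_{L^2}^{2q}=\langle RR^*\phi',\phi'\rangle^q\ll\langle(RR^*)^q\phi',\phi'\rangle\le2\|\mathcal D(RR^*)^q\|.
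\]
Thus $\|\mathcal DR\|\ll\|\mathcal D(RR^*)^q\|^{1/(2q)}$, as required.
\end{proof}

\subsection{Invariance in all expanding directions}
An \emph{observation} is a map $\Psi$ from $\X$ to the probability vectors on a finite set of \emph{outcomes}. Its Lipschitz constant is taken with respect to $\|\cdot\|_1$. We often use the inequality $\|\bigotimes_jp_j-\bigotimes_jp_j'\|_1\le\sum_j\|p_j-p_j'\|_1$ for probability vectors. Let $[\omega_\tau]$ denote the point mass at $\omega_\tau$.

\begin{lemma}\label{lem:inv}
There are $\kappa_0>0$ and an integer $k_0\ge6/\delta$ with the following property. Let $k\ge k_0$, and let $\Psi_0,\dots,\Psi_k$ be observations, each with at most $e^{\kappa_0\ell}$ outcomes and Lipschitz constant at most $e^{3\ell}$. Then for every $v\in G_1^+$,
\[
\Big\|\E\Big([\omega_\tau]\otimes\bigotimes_{j=0}^k\Psi_j(a^{j-k}vx_k)\Big)-\E\Big([\omega_\tau]\otimes\bigotimes_{j=0}^k\Psi_j(x_j)\Big)\Big\|_1\ll ke^{-\ell}.
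\]
\end{lemma}

\begin{proof}
Put $\kappa_0=\beta\lambda/2$. Choose an integer $J\ge4/\lambda$ with
\begin{equation}\label{eq:J}
(J+1)\kappa_0+4b-\beta\lambda J\le-1,
\end{equation}
and then $k_0$ with $\delta(k_0-J)\ge2J+4$. Let $i=k-J$ and $v'=a^{-J}va^J\in G^+_{e^{-\lambda J\ell}}$, and put
\[
P=[\omega_\tau]\otimes\bigotimes_{j<i}\Psi_j(x_j),\qquad\Theta(x)=\bigotimes_{j=0}^J\Psi_{i+j}(a^jx).
\]
For $j<i$ we have $\dist(a^{j-k}vx_k,x_j)\le e^{-4\ell}$. So it suffices to compare the vectors $\E(P\otimes\Theta(gx_i))$ for $g=I_N$ and $g=v'$.

Let $r=e^{-4\ell}$, and fix $u\in U\cap G^+_r$ and $u^-\in U^-\cap G_r^-$. Conjugation by $a$ contracts $U^-$, so $\|\Theta(u^-x)-\Theta(x)\|_1\ll e^{-\ell}$ for all $x$. Since $G^+$ normalizes $U$, we have $g^{-1}ug=u(B)$ with $\|B\|\ll r$. Define $B'$ by $u(B')=a_{-\tau-i\ell}u(B)a_{\tau+i\ell}$. The substitution $A\mapsto A+B'$ turns $gx_i$ into $ugx_i$. It changes the law of $A$ by $O(r)$, changes $\omega_\tau$ with probability $O(r)$, and moves each $x_j$ with $j<i$ by $O(r)$. Hence
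\[
\E(P\otimes\Theta(gx_i))=\E(P\otimes\Theta(u^-ugx_i))+O(ke^{-\ell}).
\]
Averaging over $u$ and $u^-$ at scale $r$ replaces $\Theta$ by $R\Theta$. As $\|P\|_1=1$, it remains to show that
\[
\E\,\phi(x_i)\ll e^{-\ell},\qquad\text{where }\phi(x)=\|(R\Theta)(v'x)-(R\Theta)(x)\|_1 .
\]
We have $\|\phi\|_{\BL}\ll e^{(2J+3)\ell}$, so \eqref{eq:equi} gives $\E\,\phi(x_i)=\mu(\phi)+O(e^{-\ell})$. The map $\Theta$ has at most $e^{(J+1)\kappa_0\ell}$ coordinates, each bounded by $1$. Applying Lemma \ref{lem:smooth} to each of them and using \eqref{eq:J}, we get
\[
\mu(\phi)\ll e^{(J+1)\kappa_0\ell}\,e^{4b\ell}\,e^{-\beta\lambda J\ell}\le e^{-\ell}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:block}}
We record the trajectory with small random errors, and show that the record is nearly a Markov chain.

\smallskip\noindent\emph{Step 1: the record.}
Let $\mathcal Z$ be a maximal $\epsilon^3$-separated subset of $\Omega_\epsilon$. For $z\in\mathcal Z$ put
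\[
b_z(x)=\max\{0,2-\epsilon^{-3}\dist(x,z)\},\qquad
\varphi_z=\frac{b_z}{\max\{1,\sum_{z'}b_{z'}\}},\qquad\varphi_*=1-\sum_{z\in\mathcal Z}\varphi_z .
\]
This defines an observation $\varphi$ with outcomes $\mathcal Z\cup\{*\}$. The function $\varphi_z$ is supported within $2\epsilon^3$ of $z$. The function $\varphi_*$ vanishes on $\Omega_\epsilon$, so $\mu(\varphi_*)\ll\epsilon$. By the bound on the injectivity radius, the number of outcomes and $\Lip(\varphi)$ are at most $\epsilon^{-D}$, where $D\ge1$ depends only on $N$. We take $k_0$ from Lemma \ref{lem:inv} and fix $\kappa$ so that
\begin{equation}\label{eq:kappa}
(4D+1)\kappa\le\min\{\kappa_0,\lambda,\delta,1/2\}.
\end{equation}

Let $h$ be random in $G^+$ at scale $\epsilon^2$, and $c$ random in $G^0$ at scale $\epsilon$. Define observations
\begin{gather*}
\psi(x)=\E_h\,\varphi(h^{-1}x),\qquad
\chi(x)=\big(\max\{0,1-\epsilon^{-1/2}|F(x)-y|\}\big)_{y\in\epsilon^{1/2}\Z,\ |y|\le2\ell},\\
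\Phi(x)=\chi(x)\otimes\E_c\,\psi(cax).
\end{gather*}
Thus $\chi(x)$ is the law of a random rounding of $F(x)$. Since $\ell\epsilon^{5/4}\ll\epsilon$,
\begin{equation}\label{eq:chi}
\sup_{0\le t\le\ell}\dist(a_tx,a_tx')\ll\epsilon^2\quad\Longrightarrow\quad\|\chi(x)-\chi(x')\|_1\ll\epsilon .
\end{equation}
The observations $\psi\otimes\chi$, $\psi\otimes\Phi$ and $\varphi(h^{-1}\,\cdot)\otimes\Phi$ have at most $\epsilon^{-2D-1}$ outcomes and Lipschitz constants $O(\ell e^{2\ell}\epsilon^{-D})$. By \eqref{eq:kappa}, they and their translates by bounded elements of $G$ satisfy the hypotheses of Lemma \ref{lem:inv}.

Let $c_1,c_2,\dots$ be independent copies of $c$, independent of $A$. Put $C_k=c_k\cdots c_1$ and $\hat x_k=C_kx_k$, so that $\hat x_{k+1}=c_{k+1}a\hat x_k$. Given $A$ and the $c_j$, draw independent variables $\xi_k$ and $Y_k$ with laws $\psi(\hat x_k)$ and $\chi(\hat x_k)$. From now on $k\le\epsilon^{-1/4}$. Then $|C_k|\le\epsilon^{3/4}$, and $C_k$ commutes with the flow, so
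\begin{equation}\label{eq:Y}
|Y_k-F(x_k)|\le(\ell+1)\epsilon^{1/2}\le\epsilon^{1/4}.
\end{equation}

\smallskip\noindent\emph{Step 2: continuity of $\bar\Phi(x):=\E_h\,\Phi(hx)$.}
We claim that
\begin{equation}\label{eq:Phi}
\dist(x,x')\le2\epsilon^3\quad\Longrightarrow\quad\|\bar\Phi(x)-\bar\Phi(x')\|_1\ll\epsilon .
\end{equation}
Let $c'\in G^0_{\epsilon^2}$ and $h'\in G^-_{\epsilon^2}$. By \eqref{eq:chi}, $\chi(c'h'x)=\chi(x)+O(\epsilon)$. Also $cac'h'x=cc'(ah'a^{-1})ax$. Deleting the factor $ah'a^{-1}$ changes the value of $\psi$ by $O(\epsilon^{-D}e^{-\lambda\ell})=O(\epsilon)$. By (R1), deleting $c'$ then changes the average over $c$ by $O(\epsilon)$. Hence $\Phi(c'h'x)=\Phi(x)+O(\epsilon)$ for all $x$. It follows that $\bar\Phi(x)=\E\,\Phi(gx)+O(\epsilon)$, with $g$ as in (R2) at scale $\epsilon^2$. Now (R2) gives \eqref{eq:Phi}.

\smallskip\noindent\emph{Step 3: the Markov property.}
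Let $k\ge k_0$ and $\mathcal H_k=(\omega_\tau,\xi_0,Y_0,\dots,\xi_{k-1},Y_{k-1})$. With $P=[\omega_\tau]\otimes\bigotimes_{j<k}(\psi\otimes\chi)(\hat x_j)$ we have
\[
\Law(\mathcal H_k,\xi_k,Y_k,\xi_{k+1})=\E_h\,\E\big(P\otimes\varphi(h^{-1}\hat x_k)\otimes\Phi(\hat x_k)\big).
\]
Fix $h,c_1,\dots,c_k$, and apply Lemma \ref{lem:inv} with $v=C_k^{-1}hC_k\in G^+_{2\epsilon^2}$ and
\[
\Psi_j=(\psi\otimes\chi)(C_j\,\cdot)\quad(j<k),\qquad\Psi_k=\varphi(h^{-1}C_k\,\cdot)\otimes\Phi(C_k\,\cdot).
\]
Here $\Psi_k(vx_k)=\varphi(\hat x_k)\otimes\Phi(h\hat x_k)$. For $j<k$ we have $C_ja^{j-k}vx_k=h_j\hat x_j$ with $ah_ja^{-1}\in G^+_{4\epsilon^2}$. By \eqref{eq:kappa} and \eqref{eq:chi}, this gives $\Psi_j(a^{j-k}vx_k)=\Psi_j(x_j)+O(\epsilon)$. Averaging over $h$ and the $c_j$, we obtain
\[
\Law(\mathcal H_k,\xi_k,Y_k,\xi_{k+1})=\E\big(P\otimes\varphi(\hat x_k)\otimes\bar\Phi(\hat x_k)\big)+O(k\epsilon).
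\]

Put $Q_z=\bar\Phi(z)$ for $z\in\mathcal Z$, and let $Q_*$ be any probability vector on the same outcomes. If $\pi$ is a law whose last coordinate is $z$, write $\pi Q$ for the law obtained by appending a pair $(y,z')$ drawn from $Q_z$. By \eqref{eq:equi}, $\E\,\varphi_*(\hat x_k)\ll\epsilon$. So by \eqref{eq:Phi} the last display equals $\pi Q+O(k\epsilon)$, where $\pi=\E(P\otimes\varphi(\hat x_k))$. Summing over $(y,z')$ shows that $\pi=\Law(\mathcal H_k,\xi_k)+O(k\epsilon)$. Therefore
\begin{equation}\label{eq:markov}
\Law(\mathcal H_{k+1},\xi_{k+1})=\Law(\mathcal H_k,\xi_k)\,Q+O(k\epsilon).
\end{equation}

\smallskip\noindent\emph{Step 4: independence.}
Let $\Pi=\mu(\psi\otimes\Phi)$, a law on triples $(z,y,z')$, and let $\mathfrak m=\mu(\psi)$. Since $\delta k\ge6$, \eqref{eq:equi} gives
\[
\Law(\xi_k,Y_k,\xi_{k+1})=\Pi+O(\epsilon).
\]
By \eqref{eq:mix}, the $(z,z')$-marginal of $\Pi$ differs from $\mathfrak m\otimes\mathfrak m$ by $O(\epsilon^{-4D}e^{-\delta\ell})=O(\epsilon)$. Define
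\[
\tilde Q_z(y,z')=\mathfrak m(z')\,\Pi(y\mid z,z'),
\]
choosing undefined conditional laws arbitrarily. Then $\Law(\xi_k,Y_k,\xi_{k+1})=\Law(\xi_k)\tilde Q+O(\epsilon)$. Comparing with the corresponding marginal of \eqref{eq:markov} gives
\[
\sum_z\mathbb P(\xi_k=z)\,\|Q_z-\tilde Q_z\|_1\ll k\epsilon .
\]
So \eqref{eq:markov} also holds with $\tilde Q$ in place of $Q$.

Iterate this over $k_0\le k\le\epsilon^{-1/4}$. Up to a total error $O(\epsilon^{1/2})$, the record has the law of the chain that starts from $(\mathcal H_{k_0},\xi_{k_0})$ and moves by $\tilde Q$. In that chain the $\xi_k$ with $k>k_0$ are i.i.d.\ and independent of the starting data. Given these and the starting data, the $Y_k$ with $k>k_0$ are independent with laws $\Pi(\cdot\mid\xi_k,\xi_{k+1})$.

Let $\zeta_k$ consist of a variable with law $\mathfrak m$ and an independent table that contains a sample of $\Pi(\cdot\mid z,z')$ for each pair $(z,z')$. Let $H(\zeta_k,\zeta_{k+1})$ be the entry of the table of $\zeta_k$ indexed by the first components of $\zeta_k$ and $\zeta_{k+1}$. For $k$ ranging over $k_0<k\le\epsilon^{-1/4}$, we have shown that
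\[
\Law\big(\omega_\tau,(Y_k)_k\big)=\Law(\omega_\tau)\otimes\Law\big((H(\zeta_k,\zeta_{k+1}))_k\big)+O(\epsilon^{1/2}).
\]
Take a maximal coupling conditionally on each value of $\omega_\tau$, and use \eqref{eq:Y}. \qed

\section{Pointwise equidistribution with the optimal error rate}\label{sec:main}

In this section $f$ is admissible, $|f|\le1$ and $\sigma=\sigma(f)$.

\subsection{Approximation by Brownian motion}

\begin{proposition}\label{prop:finite}
Let $\tau$ be large and $T=\tau^2$. There is a standard Brownian motion $W$, independent of $\omega_\tau$ and conditionally independent of $A$ given $\omega_T$, such that with probability $1-O(1/T)$,
\begin{equation}\label{eq:finite}
\sup_{\tau\le t\le T}|S_t(\Lambda_A)-S_\tau(\Lambda_A)-\sigma W(t-\tau)|\ll\log^2T .
\end{equation}
\end{proposition}

\begin{proof}
Let $r=T^{-3/\alpha}$ and $I(A)=\int_\tau^T(f_r^+-f_r^-)(a_t\Lambda_A)\,dt$. By \eqref{eq:equi} and \eqref{eq:sandwich}, $\E I\ll T^{-2}$. So $I\le1$ with probability $1-O(T^{-2})$.

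Let $\ell=C_0\log T$, with $C_0$ so large that $\epsilon^{-1/4}\ge2/r$ and $\delta'C_0\ge3$. Apply Proposition \ref{prop:block} to $f_r^+$, and put $X_k=H(\zeta_k,\zeta_{k+1})$. Let $F^\circ=\int_0^\ell f\circ a_t\,dt$ and $k=k_0+1$. Up to $O(\ell^2T^{-3})$, the following pairs have the same moments of order at most two:
\[
(X_k,X_{k+1}),\qquad(F(x_k),F(x_{k+1})),\qquad(F,F\circ a),\qquad(F^\circ,F^\circ\circ a),
\]
the last two being taken under $\mu$. The three comparisons follow from Proposition \ref{prop:block}, from \eqref{eq:equi} at a time exceeding $\sqrt T$, and from \eqref{eq:sandwich}. We also have $\sum_{j\in\Z}\Cov_\mu(F^\circ,F^\circ\circ a^j)=\ell\sigma^2$, and by \eqref{eq:cov} the terms with $|j|\ge2$ contribute $O(\ell^2T^{-3})$. In the notation of Lemma \ref{lem:blw}, it follows that
\[
\E X_k=\ell\mu(f)+O(T^{-2}),\qquad s=\sigma\sqrt\ell+O(T^{-1}).
\]

Apply Lemma \ref{lem:blw} to $(X_k)_{k>k_0}$ with $M=2\ell$ and $K=\lceil T\rceil$. We construct $B$ from the $\zeta_k$ and independent randomness, so it is independent of $\omega_\tau$. Put $W(t)=\sqrt\ell\,B(t/\ell)$ and $\tau'=\tau+(k_0+1)\ell$. With probability $1-O(1/T)$,
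\[
S_{\tau'+k\ell}(\Lambda_A)-S_{\tau'}(\Lambda_A)=\sigma W(k\ell)+O(\ell\log T)\qquad\text{whenever }\tau'\le\tau'+k\ell\le T.
\]
Over intervals of length $O(\ell)$ in $[0,T]$, the function $S_t$ varies by $O(\log T)$, and so does $W$ with probability $1-O(1/T)$. This proves \eqref{eq:finite}.

To obtain the conditional independence, draw $A'$ from the conditional law of $A$ given $\omega_T$, using independent randomness. It has the same law as $A$, and the same $\omega_T$ and $\omega_\tau$. For $t\le T$ we have $\dist(a_t\Lambda_A,a_t\Lambda_{A'})\ll e^{-\lambda(T-t)}$. By \eqref{eq:sandwich},
\[
|f(x)-f(x')|\le(f_r^+-f_r^-)(x)+\min\{2,\ 2\dist(x,x')/r\}.
\]
So replacing $A$ by $A'$ changes the left side of \eqref{eq:finite} by at most $I(A)+O(\log T)$. The joint law of $(A',W)$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\tau_j=\exp(2^j)$ for large $j$, so that $\tau_{j+1}=\tau_j^2$. Let $W_j$ be given by Proposition \ref{prop:finite} with $\tau=\tau_j$, and choose the $W_j$ conditionally independent given $A$. The conditional law of $(W_i)_{i<j}$ given $A$ depends only on $\omega_{\tau_j}$, and $W_j$ is independent of $\omega_{\tau_j}$. Hence the $W_j$ are independent. Concatenate them into a Brownian motion $W$ with
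\[
W(t)-W(\tau_j)=W_j(t-\tau_j)\qquad(\tau_j\le t\le\tau_{j+1}).
\]
By the Borel--Cantelli lemma, almost surely \eqref{eq:finite} holds for all large $j$. So for $\tau_j\le T\le\tau_{j+1}$,
\[
|S_T(\Lambda_A)-\sigma W(T)|\ll\sum_{i\le j}4^i\ll\log^2T .
\]
This proves the theorem for smooth compactly supported densities.

Taking a countable mixture of these couplings proves the theorem for a law $\nu_0$ with everywhere positive density. Let $\nu$ be any absolutely continuous law, and reweight the coupling by $\frac{d\nu}{d\nu_0}(A)$. Now $A$ has law $\nu$, the estimate still holds almost surely, and the law of $W$ is absolutely continuous with respect to Wiener measure. By Kolmogorov's zero--one law, the sequence of paths $(W(k+t)-W(k))_{0\le t\le1}$, $k\ge0$, has the same law on its tail $\sigma$-algebra as it has under Wiener measure. Two random sequences in a Polish space whose laws agree on the tail $\sigma$-algebra can be coupled so that they almost surely coincide eventually \cite{Go}, \cite[Chapter 4, \S9]{Th}. Hence there is a standard Brownian motion whose difference from $W$ is almost surely bounded.
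\end{proof}

\subsection{Positivity of the variance}
We use a classical fact. Let $(c_T)_{T\ge0}$ be a jointly measurable family of real functions of mean zero, bounded in $L^2(\mu)$, with $c_{T+t}=c_T+c_t\circ a_T$. Then there is a real $\phi\in L^2(\mu)$ of mean zero such that for every $T$,
\begin{equation}\label{eq:cob}
c_T=\phi\circ a_T-\phi\qquad\text{almost everywhere.}
\end{equation}
Indeed, any weak limit point of $-R^{-1}\int_0^Rc_t\,dt$, as $R\to\infty$, has this property.

\begin{proof}[Proof of Theorem \ref{thm:var}]
Suppose that $\sigma=0$. By \eqref{eq:cov}, we have \eqref{eq:cob} with $c_T=S_T$. We bound $\phi$ pointwise and then follow a long excursion into the cusp. Put
\[
V_R(x)=\int_0^\infty\osc_{Re^{-\lambda s}}f(a_{-s}x)\,ds .
\]
This function is integrable for every $R$, by admissibility. For $v\in G_1^+$,
\[
\phi(vx)-\phi(x)=\phi(a_{-T}vx)-\phi(a_{-T}x)+\int_0^T\big(f(a_{-s}vx)-f(a_{-s}x)\big)\,ds .
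\]
The first difference on the right tends to $0$ in $L^2$, because $a_{-T}va_T\to I_N$. Hence $|\phi(vx)-\phi(x)|\le V_2(x)$ almost everywhere. Let $\mathcal M\phi(x)=\E\,\phi(hx)$, with $h$ random in $G^+$ at scale $1$. Then $|\phi-\mathcal M\phi|\le V_2$ almost everywhere.

Next we use Margulis's thickening argument. Let $c,h'$ be independent random elements of $G^0,G^-$ at scale $r^2$. Replacing $h$ by $ch'h$ changes $f_r^\pm(a_thx)$ by $O(r)$. For $x$ in a compact set, $ch'hx$ has a density on $\X$ whose $\BL$ norm is $\ll r^{-O(1)}$. So \eqref{eq:mix} and \eqref{eq:sandwich} give
\[
|\mathcal M(f\circ a_t)(x)-\mu(f)|\ll r^\alpha+r^{-O(1)}e^{-\delta t}.
\]
Taking $r$ to be a small power of $e^{-t}$ shows that $\mathcal MS_T$ is bounded on compact sets, uniformly in $T$. By mixing, $\mathcal MS_T=\mathcal M(\phi\circ a_T)-\mathcal M\phi$ tends weakly to $-\mathcal M\phi$. Thus there is a locally bounded function $C$ with
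\begin{equation}\label{eq:phi}
|\phi|\le C+V_2\qquad\text{almost everywhere.}
\end{equation}

Let $\Omega$ be a compact set containing the $a_t$-images, for $|t|\le1$, of the $2$-neighborhood of the support of $f$. Call $x$ \emph{good} if $a_kx\in\Omega$ for infinitely many $k\in\mathbb N$, and if for every integer $k\ge0$ we have $S_k(x)=\phi(a_kx)-\phi(x)$ and \eqref{eq:phi} holds at $a_kx$. Almost every point is good. By Fubini's theorem we can fix $x$ such that $V_R(x)<\infty$ for all $R$, and $ux$ is good for almost every $u\in U$. Then $V_2(ux)$ is bounded on bounded subsets of $U$.

Choose $u_0\in U$ such that $u_0x$ contains a nonzero vector of $\{0\}\times\R^n$. The trajectory of $u_0x$ diverges, so $a_ku_0x\notin\Omega$ for all $k\ge k_1$, say. Let $u\to u_0$ with $ux$ good, and let $k=k(u)$ be the first integer $k\ge k_1$ with $a_kux\in\Omega$. Then $k(u)\to\infty$. For $k_1\le t\le k$ the point $a_tux$ lies outside the $2$-neighborhood of the support of $f$. Therefore
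\[
S_k(ux)=-k\mu(f)+O(k_1),\qquad V_2(a_kux)\le2k_1+V_2(ux).
\]
By the second estimate and \eqref{eq:phi}, $S_k(ux)=\phi(a_kux)-\phi(ux)$ stays bounded. This contradicts the first estimate, since $\mu(f)\ne0$.
\end{proof}

\section{Weighted best approximation vectors}\label{sec:LK}

\subsection{The counting function}
Following Aggarwal and Ghosh \cite{AG}, we count best approximations by a function on $\X$. For $v=(y,y')\in\R^m\times\R^n$ put $|v|_1=\|y\|_{\bw}$ and $|v|_2=\|y'\|_{\bw'}$. Then $|a_tv|_1=e^t|v|_1$ and $|a_tv|_2=e^{-t}|v|_2$. By homogeneity, the set $\{\|y\|_{\bw}\le s\}$ is convex and symmetric and has volume proportional to $s$. The same holds for $\bw'$.

A nonzero vector $v$ of a lattice $x$ is \emph{minimal} if no $v'\in x\setminus\{0,\pm v\}$ satisfies $|v'|_i\le|v|_i$ for both $i=1,2$. By convexity, minimal vectors are primitive, and for primitive $v$ it suffices to test primitive $v'$. By Minkowski's theorem, minimal vectors satisfy $|v|_1|v|_2\ll1$. Put
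\[
\mathcal N_T(x)=\tfrac12\#\{v\in x\text{ minimal}:1\le|v|_2<e^T\}.
\]
This is an integer, and $\mathcal N_{T+t}=\mathcal N_T+\mathcal N_t\circ a_T$.

\begin{lemma}\label{lem:N}
The function $\mathcal N_1$ is admissible, $\gamma:=\mu(\mathcal N_1)>0$, and $\sigma(\mathcal N_1)>0$. Moreover, uniformly in $x$,
\begin{equation}\label{eq:count}
\mathcal N_T(x)=\int_0^T\mathcal N_1(a_tx)\,dt+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Boundedness follows from the packing argument of \cite[Proposition 9.8]{SW}. Among the vectors counted by $\mathcal N_1(x)$, let $v$ maximize $|v|_1$. By homogeneity, the set $\{v':|v'|_1\le|v|_1,\ |v'|_2\le e\}$ splits into $O(1)$ pieces such that differences $v''$ within a piece satisfy $|v''|_1\le|v|_1$ and $|v''|_2<1$. Since $v$ is minimal, each piece contains at most one vector of $x$. So $\mathcal N_1$ is bounded, and \eqref{eq:count} follows from $\mathcal N_1\circ a_t=\mathcal N_{t+1}-\mathcal N_t$.

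For $g$ near the identity, $\mathcal N_1(gx)$ is determined by the inequalities $1\le|gv|_2<e$ and $|gv'|_i\le|gv|_i$, where $v\ne\pm v'$ run over the primitive vectors of $x$ in a fixed ball. The quasi-norms are locally Lipschitz. So there is $C$ such that, for small $r$, the function $\osc_r\mathcal N_1$ vanishes outside the set $E_r$ of lattices having in this ball either
\begin{itemize}
\item a nonzero vector $v$ with $|v|_2$ within $Cr$ of $\{0,1,e\}$, or
\item linearly independent vectors $v,v'$ with $\big||v|_i-|v'|_i\big|\le Cr$ for some $i$.
\end{itemize}

To estimate $\mu(E_r)$, let $g\in G$ be random with a fixed smooth compactly supported density. The map sending $g$ to its first $m$ rows is a submersion, so these rows have a bounded compactly supported density. The same holds for the last $n$ rows. Let $x\in\Omega_\eta$. Only $O(\eta^{-N})$ vectors of $x$ can be sent into the fixed ball by $g$. Any two independent ones satisfy $\|v\wedge v'\|\gg\eta^2$, so the $\R^m$-components of $gv$ and $gv'$ have joint density $O(\eta^{-2N})$. The same bound holds for the $\R^n$-components, and for a single nonzero vector. The sets $\{s\le\|y\|_{\bw}\le s+2Cr\}$ have volume $O(r)$, and likewise for $\bw'$. Hence $\mathbb P(gx\in E_r)\ll\eta^{-4N}r$. Integrating over $x$ gives $\mu(E_r)\ll\eta^N+\eta^{-4N}r$. With $\eta=r^{1/(5N)}$, this proves that $\mathcal N_1$ is admissible.

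The same estimate, applied with larger balls, shows that almost every lattice has no nonzero vector with $|v|_2=0$ and no independent vectors with $|v|_1=|v'|_1$. In such a lattice, a nonzero vector minimizing $|v|_1+|v|_2$ is minimal. So $\sum_{k\in\Z}\mathcal N_1(a_kx)\ge1$ almost everywhere, and $\gamma>0$.

Finally we use the classical eigenfunction obstruction for integer-valued cocycles. If $\sigma(\mathcal N_1)=0$, then by \eqref{eq:cov} and \eqref{eq:count} the family $c_T=\mathcal N_T-\gamma T$ is bounded in $L^2$. Let $\phi$ be as in \eqref{eq:cob}. Since $\mathcal N_T$ is an integer, $e^{2\pi i\phi}\circ a_T=e^{-2\pi i\gamma T}e^{2\pi i\phi}$. As $\gamma\ne0$, this contradicts mixing.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LK}}
Take $\Lambda=\Z^N$, so that $\Lambda_A$ consists of the vectors $(Aq-p,q)$. A minimal vector with $q\ne0$ gives a best approximation. Conversely, by Minkowski's theorem, a best approximation with $\|q\|_{\bw'}$ large satisfies
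\begin{equation}\label{eq:dir}
\|Aq-p\|_{\bw}\|q\|_{\bw'}\ll1 .
\end{equation}
Then $\|Aq-p\|_{\bw}<\|p'\|_{\bw}$ for all nonzero $p'\in\Z^m$, so $(Aq-p,q)$ is minimal. The two notions thus agree with finitely many exceptions. Put $\sigma=\sigma(\mathcal N_1)$. By Lemma \ref{lem:N} and Theorem \ref{thm:main}, there is a Brownian motion $W_0$ such that almost surely
\begin{equation}\label{eq:NT}
\#\{k:\log\|q_k\|_{\bw'}<T\}=\gamma T+\sigma W_0(T)+O(\log^2T).
\end{equation}

We invert this relation as in renewal theory; compare \cite{CHS}. Let $t_k$ be the first time at which $\gamma t+\sigma W_0(t)=k$. The increments $t_k-t_{k-1}$ are i.i.d.\ inverse Gaussian variables. They have mean $L:=1/\gamma$, variance $\varsigma^2:=\sigma^2/\gamma^3>0$, and a finite exponential moment. By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT} for such sums, there is a Brownian motion $W$ with
\[
t_k=Lk+\varsigma W(k)+O(\log k)\qquad\text{almost surely.}
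\]
At $T=t_k$ the left side of \eqref{eq:NT} is $k+O(\log^2k)$. By monotonicity, for large $k$ there is $j\ll\log^2k$ with
\[
t_{k-j}\le\log\|q_k\|_{\bw'}\le t_{k+j}.
\]
By Gaussian tail bounds and the Borel--Cantelli lemma, almost surely $|W(k\pm j)-W(k)|\ll\sqrt{j\log k}$ uniformly in $1\le j<k$. This proves (1).

For (2), let $q\ne0$. If $A$ is uniform in a unit cube, then $Aq$ is uniform modulo $\Z^m$. So the set of $A$ in the cube with $\min_p\|Aq-p\|_{\bw}\le s$ has measure $O(s)$. There are $O(Q)$ integer vectors with $\|q\|_{\bw'}\le Q$, for $Q\ge1$. By the Borel--Cantelli lemma, for almost every $A$ and all but finitely many $q$,
\[
\min_p\|Aq-p\|_{\bw}\|q\|_{\bw'}\ge(\log\|q\|_{\bw'})^{-2}.
\]
Together with \eqref{eq:dir} and (1), this gives $\log\|Aq_k-p_k\|_{\bw}=-\log\|q_k\|_{\bw'}+O(\log k)$, which proves (2). The last assertion follows from (1) and the law of the iterated logarithm for $W$. \qed

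\end{document}
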